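\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\vp}{\varphi}
\newcommand{\bbo}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal Lipschitz stability for the HS equation]{Optimal Lipschitz stability for the Hunter--Saxton equation}
\author{Claude}
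\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit metric for $\alpha$-dissipative solutions of the Hunter--Saxton equation and determine the Lipschitz constant of the flow. For constant $\alpha\in[0,1]$ it equals $1+t+\frac12t^2$. If $\alpha:\R\to[0,1]$ has Lipschitz constant $L>0$ and the energy is at most $M$, it is of exact order $(1+t)^{4/3}\exp\big((LMt^2/4)^{1/3}\big)$. No metric in a natural class has a smaller order of growth, and none makes the flow Lipschitz if $\alpha$ is not Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast two $\alpha$-dissipative solutions of the Hunter--Saxton equation
\begin{equation}\label{eqn:HS}\tag{HS}
u_t+uu_x=\frac14\bigg(\int_{-\infty}^x u_x^2(y,t)\,dy-\int_x^{+\infty}u_x^2(y,t)\,dy\bigg)
\end{equation}
can move apart.

The equation originates in the theory of nematic liquid crystals \cite{HS}. Its solutions stay continuous, but $u_x$ can tend to $-\infty$ in finite time. At such a wave breaking, energy concentrates on a null set, so the density $u_x^2$ has to be replaced by a measure $\mu$. An $\alpha$-dissipative solution discards the fraction $\alpha(x)\in[0,1]$ of the energy that concentrates at the point $x$. The cases $\alpha\equiv0$ and $\alpha\equiv1$ are the conservative solutions \cite{BHR} and the dissipative solutions \cite{BC}, whose uniqueness was proved in \cite{GH} and \cite{D}, respectively. Intermediate $\alpha$ were treated by Grunert and Nordli \cite{GN}. For constant $\alpha$, Gao and Liu \cite{GL} recently obtained uniqueness and long-time asymptotics from explicit formulas for the characteristics.

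Stability is measured in metrics adapted to the flow. For conservative solutions, the first estimates were exponential in time \cite{BHR}, and Carrillo, Grunert, and Holden \cite{CGH} reduced the growth to $1+t+\frac18t^2$. In the presence of dissipation, the estimates known to us are all exponential. Bressan and Constantin \cite{BC} treated $\alpha\equiv1$ by optimal transport, and a time-dependent distance was used in \cite{GN}. For constant $\alpha$, Grunert and Tandy \cite[Theorem 4.4]{GT1} constructed a metric $d_M$ on the pairs $(u,\mu)$ of energy at most $M$ which grows at most like $e^{3t/2}$. In \cite{GT2} they obtained a bound $e^{Ct}$ for two solutions with possibly different coefficients in $W^{1,\infty}(\R;[0,1))\cup\{1\}$. These last two metrics are infima over finite chains and over an auxiliary measure $\nu$.

We replace the exponential bounds by optimal ones, for all Lipschitz coefficients $\alpha:\R\to[0,1]$. Let $L$ be the Lipschitz constant of $\alpha$. We define a metric $d_L$ by a single infimum, without chains and without $\nu$, and prove in Theorem~\ref{thm:main} that
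\begin{align}
d_0(Y_1(t),Y_2(t))&\le\big(1+t+\tfrac12t^2\big)\,d_0(Y_1(0),Y_2(0)),\label{eqn:intro1}\\
d_L(Y_1(t),Y_2(t))&\le C(1+t)^{4/3}e^{(LMt^2/4)^{1/3}}d_L(Y_1(0),Y_2(0)),\qquad L>0,\label{eqn:intro2}
\end{align}
for solutions $Y_i=(u_i,\mu_i)$. The first estimate needs no bound on the energy. In the second, $M$ bounds the energy and $C=C(L,M)$. The two solutions may have different coefficients.

Theorem~\ref{thm:opt} shows that the constant in \eqref{eqn:intro1} is exact for every constant $\alpha$, and that \eqref{eqn:intro2} is exact, up to the value of $C$, for every $\alpha$ with Lipschitz constant $L$. The same orders of growth occur in any metric which controls the distance between the graphs of $u_1$ and $u_2$ and is controlled by the distance $\mN$ in \eqref{def:N}. If $\alpha$ is not Lipschitz, no such metric gives a Lipschitz estimate. Moreover, solutions are locally Lipschitz in time with respect to $d_L$, and for $\sup\alpha<1$ the metric induces the norm topology on $L^\infty\cap\dot H^1$. By contrast, for $\alpha>0$ the metric $d_M$ is not continuous in that norm, see Remark~\ref{rem:GT}.

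The exponent $\frac23$ has a simple formal explanation. Displacing the characteristics by $f$ changes the coefficient at breaking by up to $Lf$. This changes the energy, and with it the acceleration of the characteristics. If the energy $M$ breaks at a constant rate during $[0,t]$, one arrives at $f'''=\frac{LM}{4t}f$, whose solutions can grow by the factor $\exp((LMt^2/4)^{1/3})$ on that interval.

Section 2 recalls the Lagrangian description from \cite{BHR,GN}, with a larger class of relabellings. Section 3 proves stability in these coordinates. Its main ingredients are a distance which compares time averages of the future energy, and a sharp Gr\"onwall inequality of third order. The idea that energy which is about to break should be close to energy which has just broken is taken from \cite{BC}. Section 4 passes to Eulerian coordinates and contains the main results. The solutions which give the lower bounds are computed in the appendix.

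\section{Eulerian and Lagrangian coordinates}

We write $a\wedge b=\min\{a,b\}$, $a_\pm=\max\{\pm a,0\}$, and
\[
E\coloneqq\{u\in L^\infty(\R)\mid u_x\in L^2(\R)\}.
\]
For $L\ge0$, let $\Lambda_L$ be the set of functions $\alpha:\R\to[0,1]$ with Lipschitz constant at most $L$. Thus $\Lambda_0$ consists of the constants.

\begin{defn}[Eulerian coordinates]
The set $\mD$ consists of the pairs $Y=(u,\mu)$, where $u\in E$ and $\mu$ is a finite positive Radon measure with $\mu_{ac}=u_x^2\,dx$. The subset with energy $\mu(\R)\le M$ is denoted by $\mD_M$. We identify $u\in E$ with $(u,u_x^2\,dx)\in\mD$.
\end{defn}

\begin{defn}[Lagrangian coordinates]
Let $G$ be the set of nondecreasing, locally absolutely continuous maps of $\R$ onto $\R$. The set $\mF$ consists of the triples $X=(y,U,V)$ of locally absolutely continuous functions such that
\begin{itemize}
\item $y\in G$ and $U$ is bounded,
\item $V$ is nondecreasing and bounded, with $V(-\infty)=0$,
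\item $y_\xi V_\xi=U_\xi^2$ a.e.
\end{itemize}
We set $\mF_0\coloneqq\{X\in\mF\mid y+V=\id\}$. The relabelling of $X$ by $\vp\in G$ is $X\bullet\vp\coloneqq(y\circ\vp,U\circ\vp,V\circ\vp)$.
\end{defn}

Elements of $G$ need not be invertible. We use two standard facts about $\vp\in G$. If $F$ is locally absolutely continuous, then so is $F\circ\vp$, and $(F\circ\vp)'=(F'\circ\vp)\vp'$ a.e., where the product is zero if $\vp'=0$. Also, $\int(F\circ\vp)\vp'=\int F$ for Borel functions $F\ge0$. In particular, relabelling preserves $\mF$.

Define $\hat M(X)=(u,\mu)$ by
\[
u\circ y=U,\qquad \mu=y_\#(V_\xi\,d\xi).
\]
It is known that $\hat M$ is a bijection from $\mF_0$ onto $\mD$, see \cite{BHR} or \cite[Section 2]{CGH}. Its inverse $\hat L$ is given by $y(\xi)=\sup\{x\mid x+\mu((-\infty,x))<\xi\}$, $U=u\circ y$, and $V=\id-y$. We call $X\in\mF$ a representative of $Y$ if $\hat M(X)=Y$.

\begin{lem}\label{lem:rep}
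The map $\hat M$ takes $\mF$ to $\mD$. The representatives of $Y\in\mD$ are exactly the triples $\hat L(Y)\bullet\vp$ with $\vp\in G$.
\end{lem}

\begin{proof}
Let $X\in\mF$ and $\vp=y+V\in G$. Since $y_\xi$, $V_\xi$, and $|U_\xi|$ are at most $\vp_\xi$, we have $X=X^0\bullet\vp$ for a triple $X^0$ of $1$-Lipschitz functions with $y^0+V^0=\id$. By the two facts above, $X^0\in\mF_0$, and relabelling does not change $\hat M$. Both claims follow.
\end{proof}

For $X\in\mF$, the energy density and the breaking time are
\begin{equation}\label{def:tau}
m\coloneqq V_\xi,\qquad
\tau\coloneqq\begin{cases}-2y_\xi/U_\xi,&U_\xi<0,\\+\infty,&\text{otherwise.}\end{cases}
\end{equation}
Almost everywhere on $\{\tau<\infty\}$ we have $\tau>0$, $U_\xi=-\frac12m\tau$, and $y_\xi=\frac14m\tau^2$. There the chain rule also gives $\tau=-2/(u_x\circ y)$ and $m=(u_x\circ y)^2y_\xi$.

The $\alpha$-dissipative solution with initial data $X(0)\in\mF$ is defined by
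\begin{subequations}\label{eqn:LagSys}
\begin{align}
y_t(\xi,t)&=U(\xi,t),\\
U_t(\xi,t)&=\frac14\int_\R\sgn(\xi-\eta)V_\xi(\eta,t)\,d\eta,\\
V_\xi(\xi,t)&=m(\xi)\big(1-\alpha(y(\xi,\tau(\xi)))\bbo_{\{\tau(\xi)\le t\}}\big),
\end{align}
\end{subequations}
where $m$ and $\tau$ are those of $X(0)$.

\begin{lem}\label{lem:flow}
Let $\alpha\in\Lambda_L$. For every $X(0)\in\mF$, the system \eqref{eqn:LagSys} has a unique global solution $X(t)=S_tX(0)\in\mF$. The breaking time of $X(t)$ is $\tau-t$ where $t<\tau<\infty$, and $+\infty$ elsewhere. The maps $S_t$ form a semigroup and commute with relabelling.
\end{lem}

\begin{proof}
The system is equivalent to
\begin{multline}\label{eqn:y}
y(\xi,t)=y(\xi,0)+tU(\xi,0)\\
+\frac18\int_\R\sgn(\xi-\eta)m(\eta)\Big(t^2-\alpha(y(\eta,\tau(\eta)))(t-\tau(\eta))_+^2\Big)d\eta.
\end{multline}
Consider continuous functions $y$ on $\R\times[0,T]$ with $y-y(\cdot,0)$ bounded, and the distance $\sup e^{-\gamma t}|y-\tilde y|$. The right-hand side has Lipschitz constant at most $\frac18L\|m\|_1\sup_{r\geq0}r^2e^{-\gamma r}$, so it is a contraction for large $\gamma$. This gives existence and uniqueness.

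Differentiating in $\xi$, we find on $\{\tau<\infty\}$
\begin{equation}\label{eqn:der}
y_\xi(t)=\tfrac14(t-\tau)^2V_\xi(t),\qquad U_\xi(t)=\tfrac12(t-\tau)V_\xi(t).
\end{equation}
On $\{\tau=\infty\}$ we find $y_\xi(t)=y_\xi(0)+tU_\xi(0)+\frac14t^2m$ and $U_\xi(t)=U_\xi(0)+\frac12tm\ge0$. Hence $X(t)\in\mF$, with the stated breaking time. The last two claims follow from uniqueness.
\end{proof}

By Lemmas~\ref{lem:rep} and \ref{lem:flow}, $T_t\coloneqq\hat M\circ S_t\circ\hat L$ is a semigroup on $\mD$. It preserves each $\mD_M$, and
\begin{equation}\label{eqn:comm}
T_t\hat M(X)=\hat M(S_tX)\quad\text{for all }X\in\mF.
\end{equation}
We call $Y(t)=T_tY(0)$ the $\alpha$-dissipative solution of \eqref{eqn:HS}.

\begin{note}
The system \eqref{eqn:LagSys} is the one in \cite{GT1,GT2} without the variable $H$, which does not act on $(y,U,V)$. By \eqref{eqn:comm}, we therefore obtain the same $(u,\mu)$ for the data considered there. The larger classes of data and coefficients still give weak solutions. Indeed, let $\phi$ be a test function, integrate $\partial_t\big(U\phi(y,t)y_\xi\big)$, and integrate the term $UU_\xi\phi$ by parts. This gives \eqref{eqn:HS} with $\mu(t)$ in place of $u_x^2\,dy$. For $t>0$ the singular part of $\mu(t)$ comes from $\{\tau=t\}$, so it vanishes for all but countably many $t$.
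\end{note}

\section{Stability in Lagrangian coordinates}

Fix $L\ge0$. To $X\in\mF$ and $\alpha\in\Lambda_L$ we associate, for $s\ge0$,
\begin{subequations}\label{def:eqh}
\begin{align}
e(\xi,s)&\coloneqq m(\xi)\big(1-\alpha(y(\xi))\bbo_{\{\tau(\xi)\le s\}}\big),\\
q(\xi,s)&\coloneqq m(\xi)\bbo_{\{s<\tau(\xi)<\infty\}},\\
h(\xi,s)&\coloneqq L(1+|U(\xi)|)q(\xi,s).
\end{align}
\end{subequations}
Thus $e$ is the energy that would remain after time $s$ if $\alpha$ were evaluated at the present position, and $q$ is the energy that would still be waiting to break. The term $h$ will control the error made by freezing the position. It vanishes for $L=0$.

Given $X_1,X_2\in\mF$ with coefficients $\alpha_1,\alpha_2\in\Lambda_L$, we write $\Delta y=y_1-y_2$, and likewise for other quantities. Norms are taken in the space variable.

\begin{defn}[Distance on $\mF$]\label{def:D}
We define $D(X_1,X_2)\in[0,\infty]$ as
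\[
\max\bigg\{\|\Delta y\|_\infty,\ \sup_{\sigma\ge0}\frac1{1+\sigma}\Big(\|\Delta U\|_\infty+\frac14\int_0^\sigma\big(\|\Delta e(s)\|_1+\|\Delta h(s)\|_1\big)ds\Big)\bigg\}.
\]
\end{defn}

This is a norm of $(\Delta y,\Delta U,\Delta e,\Delta h)$, so it satisfies the triangle inequality. The functions $e$ and $h$ belonging to $X\bullet\vp$ are $e(\vp,s)\vp'$ and $h(\vp,s)\vp'$. Therefore
\begin{equation}\label{eqn:inv}
D(X_1\bullet\vp,X_2\bullet\vp)=D(X_1,X_2)\quad\text{for all }\vp\in G.
\end{equation}

The flow acts on the functions \eqref{def:eqh} essentially by a shift in $s$. Denote by $e,q,h$ those of $X(0)$ and by $e^t,q^t,h^t$ those of $X(t)$.

\begin{lem}\label{lem:shift}
Let $g(\xi,r)=\alpha(y(\xi,r))$. Suppressing $\xi$, we have
\[
V_\xi(t)=e^t(0),\qquad q^t(s)=q(t+s),\qquad e^t(s)=e(t+s)-w(t,s),
\]
where
\begin{equation}\label{eqn:w}
w(t,s)=m\bbo_{\{\tau\le t+s\}}\big(g(t\wedge\tau)-g(0)\big)=\int_0^t\big(q(r)-q(t+s)\big)g_r(r)\,dr.
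\end{equation}
\end{lem}

\begin{proof}
The breaking time in Lemma~\ref{lem:flow} gives the formula for $q^t$, as well as $e^t(s)=m\big(1-g(t\wedge\tau)\bbo_{\{\tau\le t+s\}}\big)$. The two expressions for $w$ agree because $g$ is locally Lipschitz in $r$ and $q(r)-q(t+s)=m\bbo_{\{r<\tau\le t+s\}}$ for $r\le t$.
\end{proof}

The next lemma is the source of the exponent $\frac23$ and of the constant in front of it. Its proof uses the classical Riccati substitution.

\begin{lem}\label{lem:gron}
Let $k$ be a positive measure on $(0,\infty)$ of mass at most $\kappa>0$, and set $z(t)=(\kappa t^2)^{1/3}$. Let $p\ge0$ be nondecreasing and $C^1$ on $[0,\infty)$. Suppose that $f\ge0$ is continuous and
\[
f(t)\le p(t)+\frac12\int(t-r)_+^2f(r)\,dk(r),\qquad t\ge0.
\]
Then
\[
\max\Big\{f(t),\ \frac1{\sqrt{2\kappa}}\int(t-r)_+f(r)\,dk(r)\Big\}\le p(0)e^{z(t)}+\int_0^tp'(a)e^{z(t-a)}da.
\]
\end{lem}

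\begin{proof}
Let $\mK f(t)=\frac12\int(t-r)_+^2f(r)\,dk(r)$. On bounded Borel functions on $[0,T]$, this positive operator is a contraction in the norm $\sup e^{-\gamma t}|f(t)|$ for large $\gamma$. With $\phi_a=\sum_{n\ge0}\mK^n\bbo_{[a,\infty)}$, it follows that
\[
f\le\sum_{n\ge0}\mK^np=p(0)\phi_0+\int_0^\infty p'(a)\phi_a\,da.
\]
The function $\phi=\phi_a$ vanishes on $[0,a)$. On $[a,\infty)$ it satisfies $\phi=1+\mK\phi$, so that $\phi(a)=1$, $\phi'(a)=0$, and $\phi'(t)=\int(t-r)_+\phi\,dk\ge0$. It therefore suffices to prove
\begin{equation}\label{eqn:phi}
\phi(t)\le e^{z(t-a)}\quad\text{and}\quad\phi'(t)\le\sqrt{2\kappa}\,\phi(t),\qquad t\ge a.
\end{equation}

We have $\phi''=\psi$ a.e., where $\psi(t)=\int_{[a,t]}\phi\,dk$. The function
\[
B=\frac\psi\phi+\frac12\Big(\frac{\phi'}\phi\Big)^2
\]
is right-continuous and locally of bounded variation, with $B(a)=k(\{a\})$. On $(a,\infty)$,
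\[
dB=dk-\frac{\psi\phi'}{\phi^2}\,dt+\frac{\phi'}{\phi}\Big(\frac\psi\phi-\frac{(\phi')^2}{\phi^2}\Big)dt=dk-\Big(\frac{\phi'}\phi\Big)^3dt.
\]
Hence $B(t)+\int_a^t(\phi'/\phi)^3\,dr\le\kappa$, and both terms are nonnegative. The bound $B\le\kappa$ gives the second inequality in \eqref{eqn:phi}. H\"older's inequality gives $\log\phi(t)=\int_a^t\phi'/\phi\,dr\le\kappa^{1/3}(t-a)^{2/3}$, which is the first.
\end{proof}

From now on, for $L,M>0$, we set
\begin{equation}\label{def:Gamma}
\kappa\coloneqq\tfrac14LM,\qquad z(t)\coloneqq(\kappa t^2)^{1/3},\qquad\Gamma(t)\coloneqq(1+t)^{4/3}e^{z(t)}.
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $L$ and $M$.

\begin{thm}\label{thm:Lag}
Let $X_i(t)$ solve \eqref{eqn:LagSys} with coefficient $\alpha_i\in\Lambda_L$, for $i=1,2$, and let $D_0=D(X_1(0),X_2(0))$.
\begin{enumerate}[\upshape(i)]
\item If $L=0$, then $D(X_1(t),X_2(t))\le(1+t+\frac12t^2)D_0$.
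\item If $L>0$ and $\|m_1\|_1,\|m_2\|_1\le M$, then
\[
D(X_1(t),X_2(t))\le C\Gamma(t)\big(D_0+\|\Delta\alpha\|_\infty\big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $D_0<\infty$. Put $f(t)=\|\Delta y(t)\|_\infty$ and $P(s)=\|\Delta e(s)\|_1$. By \eqref{eqn:LagSys},
\begin{equation}\label{eqn:basic}
\begin{split}
f(t)&\le f(0)+\int_0^t\|\Delta U(r)\|_\infty\,dr,\\
\|\Delta U(t)\|_\infty&\le\|\Delta U(0)\|_\infty+\frac14\int_0^t\|\Delta V_\xi(r)\|_1\,dr.
\end{split}
\end{equation}

(i) Here $w_i=h_i=0$. By Lemma~\ref{lem:shift},
\[
\|\Delta U(t)\|_\infty+\frac14\int_0^\sigma\|\Delta e^t(s)\|_1ds\le\|\Delta U(0)\|_\infty+\frac14\int_0^{t+\sigma}P(s)\,ds\le(1+t+\sigma)D_0.
\]
The right-hand side is at most $(1+t)(1+\sigma)D_0$. Taking $\sigma=0$ and integrating in time gives $f(t)\le(1+t+\frac12t^2)D_0$.

(ii) Let $\delta=D_0+\|\Delta\alpha\|_\infty$ and
\[
K(s)=L\int_\R(1+|U_1(\xi,0)|)\,|\Delta q(\xi,s)|\,d\xi.
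\]
Since $K(s)\le\|\Delta h(s)\|_1+LM\|\Delta U(0)\|_\infty$, we have
\begin{equation}\label{eqn:PK}
\int_0^\sigma\big(P(s)+K(s)\big)ds\le C(1+\sigma)\delta\quad\text{for all }\sigma\ge0.
\end{equation}
Since $|U_{1,t}|\le M/4$, we also have
\begin{equation}\label{eqn:U1}
1+|U_1(\xi,r)|\le\big(1+\tfrac14Mt\big)(1+|U_1(\xi,0)|),\qquad0\le r\le t.
\end{equation}

The two forms of $w$ in \eqref{eqn:w} give the splitting
\[
\Delta w(t,s)=\int_0^t\big(\Delta q(r)-\Delta q(t+s)\big)g_{1,r}(r)\,dr+m_2\bbo_{\{\tau_2\le t+s\}}\big(\Delta g(t\wedge\tau_2)-\Delta g(0)\big).
\]
We have $|g_{1,r}|\le L|U_1|$. By \eqref{eqn:U1}, the first term therefore has $L^1$ norm at most $(1+\frac14Mt)\big(\int_0^tK\,dr+tK(t+s)\big)$. For the second term we use $|\Delta g(r)|\le Lf(r)+\|\Delta\alpha\|_\infty$. Together with \eqref{eqn:PK}, this yields
\begin{equation}\label{eqn:key}
\begin{split}
\|\Delta e^t(s)\|_1&\le P(t+s)+C(1+t)^2\big(\delta+K(t+s)\big)\\
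&\quad+L\int_{\{\tau_2\le t+s\}}f(t\wedge\tau_2)\,m_2\,d\xi.
\end{split}
\end{equation}

Let $k$ be the push forward of $\frac14Lm_2\bbo_{\{\tau_2<\infty\}}d\xi$ under $\tau_2$. Its mass is at most $\kappa$. For $s=0$, the left-hand side of \eqref{eqn:key} is $\|\Delta V_\xi(t)\|_1$ and the last term is $4\int_{(0,t]}f\,dk$. Inserting this into \eqref{eqn:basic} and using \eqref{eqn:PK}, we obtain
\begin{align*}
\|\Delta U(t)\|_\infty&\le C(1+t)^3\delta+\int(t-r)_+f(r)\,dk(r),\\
f(t)&\le C(1+t)^4\delta+\frac12\int(t-r)_+^2f(r)\,dk(r).
\end{align*}
We apply Lemma~\ref{lem:gron} with $p(t)=C(1+t)^4\delta$. By concavity,
\[
z(t-a)\le z(t)-az'(t)\le z(t)-ca(1+t)^{-1/3},
\]
so $\int_0^t(1+a)^3e^{z(t-a)}da\le C\Gamma(t)$. Since also $(1+t)^3\le C\Gamma(t)$, we conclude that
\begin{equation}\label{eqn:yU}
f(t)+\|\Delta U(t)\|_\infty\le C\Gamma(t)\delta.
\end{equation}

It remains to estimate $\Delta e^t$ and $\Delta h^t$. As $\Gamma$ is increasing, the last term in \eqref{eqn:key} is at most $C\Gamma(t)\delta$. By Lemma~\ref{lem:shift} and \eqref{eqn:U1},
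\[
\|\Delta h^t(s)\|_1\le\big(1+\tfrac14Mt\big)K(t+s)+LM\|\Delta U(t)\|_\infty.
\]
Integrating in $s$ and using \eqref{eqn:PK} on $[0,t+\sigma]$ gives
\[
\int_0^\sigma\big(\|\Delta e^t(s)\|_1+\|\Delta h^t(s)\|_1\big)ds\le C(1+\sigma)\big((1+t)^3+\Gamma(t)\big)\delta.
\]
This and \eqref{eqn:yU} prove the claim.
\end{proof}

\section{The metric in Eulerian variables and optimal Lipschitz stability}

We remove the dependence on labels in the manner of the Fr\'echet distance between curves.

\begin{defn}[Metric on $\mD\times\Lambda_L$]\label{def:dL}
For $Y_1,Y_2\in\mD$ with coefficients $\alpha_1,\alpha_2\in\Lambda_L$, let
\[
d_L(Y_1,Y_2)\coloneqq\inf\big\{D(X_1,X_2)\mid\hat M(X_1)=Y_1,\ \hat M(X_2)=Y_2\big\}+\|\alpha_1-\alpha_2\|_\infty.
\]
\end{defn}

The choice $X_i=\hat L(Y_i)$ shows that $d_L$ is finite. We compare it with two elementary quantities. The first is the Hausdorff distance $d_H(u_1,u_2)$ between the graphs of $u_1$ and $u_2$, for the maximum norm on $\R^2$. The second is
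\begin{equation}\label{def:N}
\mN(u_1,u_2)\coloneqq\|\Delta u\|_\infty+\int_\R(1+|u_1|)\,\big|\Delta(|u_x|u_x)\big|\,dx.
\end{equation}
For energies at most $M$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:NE}
\mN(u_1,u_2)\le\|\Delta u\|_\infty+2\sqrt M\,(1+\|u_1\|_\infty)\|\Delta u_x\|_2.
\end{equation}
Finally, we write $\mu^s\coloneqq\mu-\alpha u_x^2\bbo_{\{su_x\le-2\}}dx$ for $s\ge0$.

\begin{lem}\label{lem:comp}
Let $Y_1,Y_2\in\mD_M$, let $\alpha_1,\alpha_2\in\Lambda_L$, and put $d=d_L(Y_1,Y_2)$.
\begin{enumerate}[\upshape(i)]
\item $d_H(u_1,u_2)\le d$ and $\|\Delta u\|_\infty\le d+\sqrt{Md}$.
\item For every bounded Lipschitz function $\psi$ and every $\sigma>0$,
\[
\Big|\int_0^\sigma\int_\R\psi\,d(\mu_1^s-\mu_2^s)\,ds\Big|\le\big(4(1+\sigma)\|\psi\|_\infty+\sigma M\|\psi'\|_\infty\big)d.
\]
\item If $\mu_1$ and $\mu_2$ are absolutely continuous, then
\[
d\le(1+L+LM)\,\mN(u_1,u_2)+(1+M)\|\Delta\alpha\|_\infty.
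\]
\end{enumerate}
\end{lem}

\begin{proof}
For any representatives, the curves $(y_i,U_i)$ trace out the graphs of $u_i$ and stay within distance $D(X_1,X_2)$ of each other. Since $|u_2(x)-u_2(x')|\le\sqrt{M|x-x'|}$, this gives (i).

By the relations following \eqref{def:tau}, $\mu^s=y_\#(e(\cdot,s)\,d\xi)$. Hence the inner integral in (ii) is bounded by $\|\psi\|_\infty\|\Delta e(s)\|_1+M\|\psi'\|_\infty\|\Delta y\|_\infty$, and (ii) follows.

For (iii), take the representatives with $y_1=y_2=\id$. Writing $p=u_x$, we have
\[
q=p_-^2\bbo_{\{sp_-<2\}},\qquad e=p_+^2+(1-\alpha)p_-^2+\alpha q.
\]
Fix $x$, and let $0\le b<a$ be the two values of $p_-$. (If they are equal, then $\Delta q=0$.) Then $|\Delta q|$ equals $a^2-b^2$ for $s<2/a$, equals $b^2$ for $2/a\le s<2/b$, and vanishes afterwards. The second interval meets $[0,\sigma]$ in a set of length at most $\sigma(1-b/a)$. Thus
\[
\int_0^\sigma|\Delta q|\,ds\le\sigma(a^2-b^2)+\sigma b(a-b)\le\tfrac32\sigma|\Delta(p_-^2)|.
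\]
Since $|\Delta(p_+^2)|+|\Delta(p_-^2)|=|\Delta(|p|p)|$, we obtain
\begin{align*}
\int_0^\sigma|\Delta e|\,ds&\le\tfrac32\sigma|\Delta(|p|p)|+\sigma p_2^2|\Delta\alpha|,\\
\int_0^\sigma|\Delta h|\,ds&\le\tfrac32\sigma L(1+|u_1|)|\Delta(|p|p)|+\sigma Lp_2^2|\Delta u|.
\end{align*}
Integration in $x$ gives (iii).
\end{proof}

\begin{prop}
The function $d_L$ is a metric on $\mD\times\Lambda_L$.
\end{prop}

\begin{proof}
Symmetry and $d_L(Y,Y)=0$ are clear. Suppose $d_L(Y_1,Y_2)=0$. Then $\alpha_1=\alpha_2$, and $u_1=u_2$ by Lemma~\ref{lem:comp}(i). Hence $\mu_1^s-\mu_2^s=\mu_1-\mu_2$, which vanishes by Lemma~\ref{lem:comp}(ii).

For the triangle inequality, let $X_1$, $X_2$, $X_2'$, $X_3$ represent $Y_1$, $Y_2$, $Y_2$, $Y_3$. By Lemma~\ref{lem:rep}, $X_2=\hat L(Y_2)\bullet\vp$ and $X_2'=\hat L(Y_2)\bullet\psi$ with $\vp,\psi\in G$. The function $b(a)=\min\psi^{-1}(\{\vp(a)\})$ is nondecreasing and tends to $\pm\infty$ as $a\to\pm\infty$. Fill in the jumps of its graph by vertical segments. By the continuity of $\vp$ and $\psi$ and the monotonicity of $\psi$, every point $(a,b)$ of the resulting curve satisfies $\vp(a)=\psi(b)$.

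The curve meets each line $a+b=\xi$ in exactly one point $(\chi_1(\xi),\chi_2(\xi))$. The functions $\chi_1,\chi_2$ are nondecreasing, $1$-Lipschitz, and onto. So they belong to $G$, and $X_2\bullet\chi_1=X_2'\bullet\chi_2$. By \eqref{eqn:inv},
\[
D(X_1\bullet\chi_1,X_3\bullet\chi_2)\le D(X_1,X_2)+D(X_2',X_3).
\]
Taking infima completes the proof.
\end{proof}

\begin{prop}\label{prop:top}
Fix $\alpha\in\Lambda_L$.
\begin{enumerate}[\upshape(i)]
\item For each $Y\in\mD$, the map $t\mapsto T_tY$ is locally Lipschitz on $[0,\infty)$ with respect to $d_L$.
\item Suppose $\sup\alpha<1$ and $u_n,u\in E$. Then $d_L(u_n,u)\to0$ if and only if $\|u_n-u\|_\infty+\|u_{n,x}-u_x\|_2\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By the semigroup property, it suffices to show $D(X(t),X(0))\le Ct$ for $t\le1$, with $C$ now depending on $L$ and on bounds for $\mu(\R)$ and $\|u\|_\infty$. The functions $y$ and $U$ change by at most $Ct$. In Lemma~\ref{lem:shift} we have $|w|\le Cmt$, and both $\int_0^\infty|e(t+s)-e(s)|\,ds$ and $\int_0^\infty|q(t+s)-q(s)|\,ds$ are at most $mt$. This gives the claim.

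(ii) One direction follows from Lemma~\ref{lem:comp}(iii) and \eqref{eqn:NE}. Conversely, suppose $0<d_L(u_n,u)\to0$, and let $s_n=d_L(u_n,u)^{1/2}$. The mass $\mu_n^s(\R)$ is nonincreasing in $s$. So Lemma~\ref{lem:comp}(ii), with $\psi=1$ and $\sigma=s_n$, gives $\limsup\mu_n^{s_n}(\R)\le\|u_x\|_2^2$. Write $u_{n,x}=a_n+b_n$ with $b_n=u_{n,x}\bbo_{\{s_nu_{n,x}\le-2\}}$. Then
\begin{equation}\label{eqn:top}
\limsup_{n\to\infty}\big(\|a_n\|_2^2+(1-\sup\alpha)\|b_n\|_2^2\big)\le\|u_x\|_2^2.
\end{equation}
In particular the energies are bounded, and $u_n\to u$ uniformly by Lemma~\ref{lem:comp}(i). Since $\|b_n\|_1\le\frac12s_n\|b_n\|_2^2\to0$, it follows that $a_n\rightharpoonup u_x$ in $L^2$. Weak lower semicontinuity and \eqref{eqn:top} now force $b_n\to0$ and $a_n\to u_x$ in $L^2$.
\end{proof}

We can now state the main results.

\begin{thm}\label{thm:main}
For $i=1,2$, let $Y_i(t)$ be an $\alpha_i$-dissipative solution of \eqref{eqn:HS}, with $\alpha_i\in\Lambda_L$.
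\begin{enumerate}[\upshape(i)]
\item If $L=0$, then for all initial data in $\mD$ and all $t\ge0$,
\[
d_0(Y_1(t),Y_2(t))\le\big(1+t+\tfrac12t^2\big)\,d_0(Y_1(0),Y_2(0)).
\]
\item If $L>0$, then for all initial data in $\mD_M$ and all $t\ge0$,
\[
d_L(Y_1(t),Y_2(t))\le C(1+t)^{4/3}\exp\Big(\big(\tfrac14LMt^2\big)^{1/3}\Big)\,d_L(Y_1(0),Y_2(0)),
\]
where $C$ depends only on $L$ and $M$.
\end{enumerate}
\end{thm}

\begin{proof}
If $X_i$ represents $Y_i(0)$, then $S_tX_i$, computed with $\alpha_i$, represents $Y_i(t)$ by \eqref{eqn:comm}. Apply Theorem~\ref{thm:Lag} and take the infimum over $X_1$ and $X_2$. The term $\|\Delta\alpha\|_\infty$ does not depend on time.
\end{proof}

For piecewise linear data there are finitely many breaking times, so \eqref{eqn:y} can be solved step by step for any Borel function $\alpha:\R\to[0,1]$. Given $M>0$, define the amplification factor
\[
Q_\alpha(t)\coloneqq\sup\frac{d_H(u(t),v(t))}{\mN(u_0,v_0)}.
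\]
The supremum runs over $\alpha$-dissipative solutions $u,v$ with distinct piecewise linear initial data $u_0,v_0\in E$ of energy at most $M$. It does not involve $d_L$.

\begin{thm}\label{thm:opt}
Let $\alpha:\R\to[0,1]$ be a Borel function, and let $M,t>0$.
\begin{enumerate}[\upshape(i)]
\item If $\alpha$ is constant, then $Q_\alpha(t)\ge\frac15(t+\frac12t^2)$, and the Lipschitz constant of $T_t$ on $(\mD_M,d_0)$ equals $1+t+\frac12t^2$.
\item If $\alpha$ is Lipschitz with $\|\alpha'\|_\infty=L>0$, then $Q_\alpha(t)$ and the Lipschitz constant of $T_t$ on $(\mD_M,d_L)$ both lie between $c\Gamma(t)$ and $C\Gamma(t)$, where $\Gamma$ is given by \eqref{def:Gamma}.
\item If $\alpha$ is not Lipschitz, then $Q_\alpha(t)=\infty$.
\end{enumerate}
Moreover, let $\rho$ be any metric on $\mD_M$ such that $\rho\ge c_1d_H$, and such that $\rho\le c_2\mN$ for piecewise linear data, with $c_1,c_2>0$. Then the Lipschitz constant of $T_t$ with respect to $\rho$ is at least $\frac{c_1}{c_2}Q_\alpha(t)$.
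\end{thm}

\begin{proof}
The last statement is immediate, and by Lemma~\ref{lem:comp} it applies to $d_L$. The upper bounds therefore follow from Theorem~\ref{thm:main}. The lower bounds in (i), (ii), and (iii) are proved in Examples~\ref{ex:const}, \ref{ex:var}, and \ref{ex:nonLip}, respectively.
\end{proof}

\begin{rem}[Comparison with $d_M$]\label{rem:GT}
Let $\alpha$ be constant. The proof of \cite[Theorem 3.2]{GT1} shows that $\|\Delta V_\xi(s)\|_1$, which equals $\|\Delta e(s)\|_1$, is at most the initial value of the term $\|G_{12}\|_1$ in the Lagrangian metric of that paper. So $D$ is bounded by that metric, and the triangle inequality gives $d_0\le d_M$.

For $\alpha>0$ there is no reverse inequality. Let $u_0$ have slope $-1$ on $[0,1]$ and be constant elsewhere. At time $2/(1+\eps)$, the solutions with data $u_0$ and $(1+\eps)u_0$ have energies $1$ and $(1-\alpha)(1+\eps)^2$. For $M>1$, \cite[Lemma 3.5 and Theorem 4.4]{GT1} then give $\liminf_{\eps\downarrow0}d_M(u_0,(1+\eps)u_0)\ge\frac25e^{-3}\alpha$.

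This is the price of controlling the energy at every instant, rather than on average as in Lemma~\ref{lem:comp}(ii). Such control is compatible with quadratic growth. If $L=0$ and the supremum in Definition~\ref{def:D} is replaced by $\max\{\|\Delta U\|_\infty,\frac14\sup_s\|\Delta e(s)\|_1\}$, the resulting metric controls $|\mu_1(\R)-\mu_2(\R)|$. It satisfies Theorem~\ref{thm:main}(i) by the same proof.
\end{rem}

\appendix
\section{Examples}

A \emph{ramp} with energy $m$ and breaking time $\tau$ is an interval of length $\frac14m\tau^2$ on which $u_0$ has slope $-2/\tau$. Across it, $u_0$ drops by $\frac12m\tau$. By \eqref{eqn:der}, it has slope $-2/(\tau-t)$ at time $t<\tau$, and it collapses to a point at time $\tau$. An interval on which $u_0$ is constant keeps its length and moves rigidly.

We use the labels $y(\xi,0)=\xi$ unless stated otherwise. In this appendix, $\Delta$ denotes the perturbed solution $v$ minus the reference solution $u$. Suppose that $\xi$ is an interior point of a ramp of $u_0$ with $\tau>t$, and that $\Delta y(\xi,t)$ and $\Delta U(\xi,t)$ are nonnegative and sufficiently small. The distance from a point to a line then gives
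\begin{equation}\label{eqn:line}
d_H(u(t),v(t))\ge\frac{2\,\Delta y(\xi,t)}{2+\tau-t}.
\end{equation}

\begin{exmp}[Constant $\alpha$]\label{ex:const}
Let $u_0$ vanish to the left of a single ramp with energy $M/2$ and breaking time $\tau>t$, and be constant to its right. Let $\omega$ increase from $-\eps$ to $\eps$ with slope $2$ on an interval to the left of the ramp, and be constant on either side. Its energy is $4\eps$, and it never breaks.

For $b\in\{0,1\}$, define $v_0(x+b\eps)=u_0(x)+\omega(x)$, with labels $y(\xi,0)=\xi+b\eps$. For $\xi$ in the ramp, \eqref{eqn:y} gives
\[
\Delta y(\xi,t)=\eps\big(b+t+\tfrac12t^2\big),\qquad\Delta U(\xi,t)=\eps(1+t).
\]
If $b=0$, then $\mN(u_0,v_0)=5\eps$. If $b=1$, then initially $\|\Delta y\|_\infty=\|\Delta U\|_\infty=\eps$ and $\|\Delta e(s)\|_1=4\eps$, so $d_0(u_0,v_0)\le\eps$. Apply \eqref{eqn:line} for small $\eps$, and then let $\tau\downarrow t$. This proves the lower bounds in Theorem~\ref{thm:opt}(i).
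\end{exmp}

\begin{exmp}[Nonconstant Lipschitz $\alpha$]\label{ex:var}
Let $\|\alpha'\|_\infty=L>0$. We show that $Q_\alpha(t)\ge c\Gamma(t)$. Constant data give $Q_\alpha(t)\ge1$, so we may assume $t\ge t_0$ for a large $t_0=t_0(L,M)\ge8$. The reference solution will be a train of ramps, all of which collapse at the same point. We then make the first ramp break slightly earlier.

\smallskip\noindent\emph{Parameters.} Let $\tau_0=t^{1/3}$ and $T=t+1$. Choose a point $x_*$ at which $\alpha$ is differentiable, with $\ell=|\alpha'(x_*)|\ge L/2$. The system \eqref{eqn:LagSys}, $d_H$, and $\mN$ are invariant under $(x,u)\mapsto(-x,-u)$, with $\alpha$ reflected accordingly. So we may assume $\alpha'(x_*)=-\ell$. Put $a=\alpha(x_*)$.

Choose $0<m_0\le M/4$ such that, with $M'=M-2m_0$, we have $m_0\tau_0\le2$ and $m_0T<M'\tau_0$. Set
\[
\lambda=\Big(\frac{\ell M'}{4(T-\tau_0)}\Big)^{1/3}.
\]
Since $t/2\le T-\tau_0\le t$, taking $\ell$ close to $L$ and $m_0$ small ensures
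\begin{equation}\label{eqn:lambda}
\lambda\le(2\kappa/t)^{1/3},\qquad\lambda(t-\tau_0)\ge z(t)-\kappa^{1/3}-1.
\end{equation}
For a large integer $n$ and $1\le j\le n$, let $m_j=M'/n$ and $\tau_j=\tau_0+j(T-\tau_0)/n$.

\smallskip\noindent\emph{The reference solution.} Let $u_0$ consist of ramps $I_0,\dots,I_n$, ordered from left to right, with energies $m_j$ and breaking times $\tau_j$. It vanishes to the left of $I_0$, and is constant on the gaps between the ramps and to the right of $I_n$.

First solve with the constant coefficient $a$. For $\tau_j\le s\le\tau_{j+1}$, let $W_j(s)$ be the velocity of the gap between $I_j$ and $I_{j+1}$. It does not depend on the lengths of the gaps, and \eqref{eqn:y} and \eqref{eqn:der} give
\[
-4W_j(s)=(M'+m_0)s-(2-a)\sum_{i=0}^jm_i(s-\tau_i).
\]
Comparison with an integral gives
\[
\sum_{i=1}^jm_i(s-\tau_i)\le\frac{M'(s-\tau_0)^2}{2(T-\tau_0)}\le\frac12M'(s-\tau_0).
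\]
Therefore $-4W_j(s)\ge M'\tau_0-m_0s>0$. We give this gap the positive length $-\int_{\tau_j}^{\tau_{j+1}}W_j\,ds$. Its right end at time $\tau_{j+1}$ is then where its left end was at time $\tau_j$. Hence all ramps collapse at the same point, and after a translation this point is $x_*$. Since $\alpha(x_*)=a$, we have also found the $\alpha$-dissipative solution.

\smallskip\noindent\emph{The perturbation.} Let $0<\eps\le\frac12$, $\tau_0'=(1-\eps)\tau_0$, and $m_0'=m_0/(1-\eps)$. Outside $I_0$, let $v_0=u_0$. Divide $I_0$ into at least $\tau_0/\eps$ equal intervals. On the first fraction $1-\eps$ of each, let $v_0$ have slope $-2/\tau_0'$, and on the rest let it be constant.

Then $v_0=u_0$ at the division points, so $\|v_0-u_0\|_\infty\le\eps m_0$. The energy of $v_0$ is $M'+m_0'\le M$. On $I_0$ we have $|u_0|\le1$, and the integral of $|\Delta(|u_x|u_x)|$ equals $m_0\big(\frac\eps{1-\eps}+2\eps\big)$. Hence
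\begin{equation}\label{eqn:cost}
\mN(u_0,v_0)\le9\eps m_0.
\end{equation}
Below, $O(\eps)$ and $o(\eps)$ refer to $\eps\to0$ with $t$, $x_*$, $m_0$, and $n$ fixed.

All the steps in $I_0$ collapse at time $\tau_0'$, and nothing breaks earlier. Up to the first breaking time, the left endpoint of $I_0$ moves by $-\frac18s^2$ times the total energy. At time $\tau_0'$ it is therefore at
\[
x_*+\tfrac18\tau_0^2(M'+m_0)-\tfrac18(\tau_0')^2(M'+m_0')=x_*+\tfrac18\tau_0^2\big((2\eps-\eps^2)M'+\eps m_0\big).
\]
The steps collapse at points between this one and a point $\eps|I_0|$ further right. The mean $A$ of $\alpha$ over these points thus satisfies
\begin{equation}\label{eqn:A}
a-A=O(\eps),\qquad a-A\ge\tfrac18\ell M'\tau_0^2\eps+o(\eps).
\end{equation}

Let $x_j$ be the point at which $I_j$ collapses in the perturbed solution, for $j\ge1$. For $\xi\in I_j$ and $\tau_0\le s\le\tau_j$, \eqref{eqn:y} gives
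\begin{equation}\label{eqn:rec}
\Delta y(\xi,s)=p_\eps(s)+\frac{M'}{8n}\sum_{i=1}^n\big(a-\alpha(x_i)\big)(s-\tau_i)_+^2.
\end{equation}
Here, using $m_0'\tau_0'=m_0\tau_0$,
\begin{align*}
8p_\eps(s)&=m_0'\big(s^2-A(s-\tau_0')^2\big)-m_0\big(s^2-a(s-\tau_0)^2\big)\\
&=m_0'(a-A)(s-\tau_0')^2+(1-a)(m_0'-m_0)s^2+a\eps m_0\tau_0^2.
\end{align*}
By \eqref{eqn:A}, for small $\eps$ the function $p_\eps$ is nondecreasing on $[\tau_0,T]$, and $p_\eps$ and $p_\eps'$ are $O(\eps)$. Moreover,
\[
p_\eps(s)\ge\eps\beta(s-\tau_0)^2+o(\eps),\qquad\beta\coloneqq\tfrac1{64}\ell m_0M'\tau_0^2\ge c\,m_0t^{2/3}.
\]

\smallskip\noindent\emph{Amplification.} Define $\zeta$ on $[\tau_0,T]$ recursively by
\begin{equation}\label{eqn:zeta}
\zeta(s)=\beta(s-\tau_0)^2+\frac{\lambda^3}2\,\frac{T-\tau_0}n\sum_{i=1}^n\zeta(\tau_i)(s-\tau_i)_+^2.
\end{equation}
The factor in front of the sum equals $\ell M'/(8n)$. Since $x_j-x_*=\Delta y(\xi,\tau_j)$ for $\xi\in I_j$, induction on $j$ in \eqref{eqn:rec} shows that
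\[
x_j-x_*=O(\eps),\qquad a-\alpha(x_j)=\ell(x_j-x_*)+o(\eps)\ge\ell\eps\zeta(\tau_j)+o(\eps).
\]
In particular, $a-\alpha(x_j)>0$ for small $\eps$. Let $\xi$ be the midpoint of $I_n$. By \eqref{eqn:rec} and its time derivative, $\Delta y(\xi,t)\ge\eps\zeta(t)+o(\eps)$ and $\Delta U(\xi,t)\ge0$, and both are $O(\eps)$. As $\tau_n-t=1$, \eqref{eqn:line} and \eqref{eqn:cost} yield
\begin{equation}\label{eqn:Qzeta}
Q_\alpha(t)\ge\frac{2\zeta(t)}{27m_0}.
\end{equation}

Iterating \eqref{eqn:zeta} expresses $\zeta(t)$ as a sum of nonnegative terms. The $k$-th is a $k$-fold Riemann sum of a continuous function, and as $n\to\infty$ it tends to $2\beta\lambda^{3k}(t-\tau_0)^{3k+2}/(3k+2)!$. With $\theta=\lambda(t-\tau_0)$, Fatou's lemma gives
\[
\liminf_{n\to\infty}\zeta(t)\ge\frac{2\beta}{\lambda^2}\sum_{k\ge0}\frac{\theta^{3k+2}}{(3k+2)!}\ge\frac{2\beta}{3\lambda^2}\big(e^\theta-2\big).
\]
The last step follows by averaging the exponential series over the cube roots of unity. By \eqref{eqn:lambda} and the bound on $\beta$, the right-hand side is at least $c\,m_0t^{4/3}e^{z(t)}$ for $t\ge t_0$. Together with \eqref{eqn:Qzeta}, this proves $Q_\alpha(t)\ge c\Gamma(t)$.
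\end{exmp}

\begin{note}
The factor $e^{z(t)}$ is forced by a much simpler perturbation. If $v_0=u_0+\eps$ in Example~\ref{ex:var}, then \eqref{eqn:rec} holds with
\[
p_\eps(s)=\eps s+\tfrac18m_0\big(a-\alpha(x_*+\eps\tau_0)\big)(s-\tau_0)^2\ge\eps(s-\tau_0)
\]
for small $\eps$. The same argument gives $d_H(u(t),v(t))\ge c\eps t^{1/3}e^{z(t)}$. So this factor appears in every metric which controls $d_H$ and in which adding a constant $\eps$ to $u$ costs at most $C\eps$.
\end{note}

\begin{exmp}[Non-Lipschitz $\alpha$]\label{ex:nonLip}
Let $u_0$ consist of one ramp with energy $M$ and breaking time $t/2$, placed so that it collapses at a given point $x$. Let $v_0=u_0+\eps$, so that $\mN(u_0,v_0)=|\eps|$. The perturbed ramp collapses at $x+\eps t/2$, and \eqref{eqn:y} gives
\[
d_H(u(t),v(t))\ge|v(+\infty,t)-u(+\infty,t)|=\Big|\eps-\frac{Mt}8\big(\alpha(x+\eps t/2)-\alpha(x)\big)\Big|.
\]
Since $x$ and $\eps\ne0$ are arbitrary, $Q_\alpha(t)<\infty$ implies that $\alpha$ is Lipschitz.
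\end{exmp}

\end{document}
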